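# Sort and swap: a short proof of the Meyniel-type theorem for bipartite digraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** J. Adamus and L. Adamus proved that a bipartite digraph with two colour classes of size $a\ge2$ is hamiltonian if $d(u)+d(v)\ge 3a+1$ for all distinct non-adjacent vertices $u,v$. We give a half-page proof that uses no other theorem: sort one colour class by outdegree, place the other class in the gaps, and repair the arrangement by swaps. A few more lines give the theorem of Adamus, Adamus and Yeo that $3a$ suffices for strongly connected digraphs.

## 1. Introduction

Throughout, $D$ is a bipartite digraph with colour classes $X$ and $Y$, where $|X|=|Y|=a\ge2$. There are no multiple arcs, but cycles of length two are allowed. We write $u\to v$ if $uv$ is an arc, and put $d(v)=d^+(v)+d^-(v)$. Two distinct vertices are *non-adjacent* if no arc joins them in either direction. Paths and cycles are directed.

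**Theorem 1** (Adamus and Adamus [1]). *If $d(u)+d(v)\ge 3a+1$ for all non-adjacent $u,v$, then $D$ has a Hamilton cycle.*

**Theorem 2** (Adamus, Adamus and Yeo [2]). *If $D$ is strongly connected and $d(u)+d(v)\ge 3a$ for all non-adjacent $u,v$, then $D$ has a Hamilton cycle.*

Both bounds are sharp [1, 2].

### Previous proofs

The proof of Theorem 1 in [1] uses five lemmas, a recursive decomposition into longest cycles compatible with a matching, and an induction along that decomposition.

The simplest earlier proof we know is the cycle-factor argument of [2], which gives both theorems. For Theorem 1 its analysis of equality cases can be dropped, and four steps remain.

1. Verify Hall's condition to obtain perfect matchings in both directions, and hence a spanning family of disjoint cycles.
2. Take such a family with the fewest cycles. Show by merging and double counting that at most $|C||C'|/2$ arcs join any two of its cycles $C,C'$.
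3. Average over a shortest cycle of the family to find two vertices in one class with degree sum at most $3a$.
4. Treat separately the case in which that cycle has length two.

Later work weakens the hypotheses for strongly connected digraphs. Adamus showed that it suffices to impose the bound $3a$ on pairs with a common in-neighbour or out-neighbour when $a\ge3$ [3], or the bound $3a+1$ on pairs with a common out-neighbour [4]. Wang lowered the latter bound to $3a$ (see the account in [5]). Wang, Wu and Meng [9] determined the exceptions to Theorem 2 at $3a-1$. The proofs in [3, 4, 9] follow the four steps above, with further case analysis.

### What is new

We give a proof of Theorem 1 that uses none of these four steps. It needs no matching theorem, no cycle factor, no merging of cycles and no separate small cases.

Two of its ingredients are familiar. Fixing a cyclic order on some vertices and matching the others into the gaps is a known device, used for example by Frieze and Krivelevich [6] for hypergraphs. The swap is a standard exchange argument in the style of Ore [7] and of Sauer and Spencer [8].

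The new point is the choice of order. The number of vertices that can go between $y$ and $y'$ is controlled by $d^+(y)+d^-(y')$, whereas the hypothesis concerns total degrees. If $Y$ is listed by non-increasing outdegree, then
$$d^+(y)+d^-(y')\ge d(y')$$
at every gap except possibly the one that closes the cycle.

Section 2 contains the whole proof of Theorem 1. Section 3 applies the same argument to Theorem 2, by way of a criterion (Theorem 3) that appears to be new.

## 2. Proof of Theorem 1

We count missing arcs. Put
$$m^+(v)=a-d^+(v),\qquad m^-(v)=a-d^-(v),\qquad m(v)=m^+(v)+m^-(v)=2a-d(v).$$

Given a numbering $y_1,\dots,y_a$ of $Y$, with $y_{a+1}=y_1$, say that $x\in X$ *fits slot $i$* if $y_i\to x\to y_{i+1}$. Each missing arc excludes just one vertex from just one slot. Therefore:

- a vertex $x$ fails to fit at most $m(x)$ slots;
- at most $b_i:=m^+(y_i)+m^-(y_{i+1})$ vertices of $X$ fail to fit slot $i$.

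Given also a numbering $x_1,\dots,x_a$ of $X$, we regard $x_i$ as the occupant of slot $i$. The slot is *good* if its occupant fits it, and *bad* otherwise. If all slots are good, then $y_1x_1y_2x_2\dots y_ax_ay_1$ is a Hamilton cycle.

**Swap Lemma.** *If $m(x_i)+b_i\le a$ for every bad slot $i$, then $D$ has a Hamilton cycle.*

*Proof.* Let $i$ be a bad slot. The sets
$$\{j: x_i\text{ does not fit slot }j\}\qquad\text{and}\qquad\{j: x_j\text{ does not fit slot }i\}$$
have at most $m(x_i)$ and $b_i$ elements respectively, and both contain $i$. Their union thus has at most $a-1$ elements, so some $j$ lies in neither set. Swap $x_i$ and $x_j$. Slots $i$ and $j$ are now good, and all other slots keep their occupants. So the hypothesis still holds, with fewer bad slots. Repeat until none is left. ∎

*Proof of Theorem 1.* Two vertices in the same class are non-adjacent, so
$$m(u)+m(v)<a\qquad\text{for distinct }u,v\text{ in the same class.}\tag{1}$$
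Let $z$ maximise $m$ over all vertices of $D$, and name the classes so that $z\in X$. Number $Y$ so that $m^+(y_1)\le\dots\le m^+(y_a)$. Then
$$b_i\le m^+(y_{i+1})+m^-(y_{i+1})=m(y_{i+1})\le m(z)\qquad\text{for all }i<a.\tag{2}$$

By (1) we have $b_a\le m(y_a)+m(y_1)<a$, so we can number $X$ so that slot $a$ is good. Also $m(z)<a$ by (1), so $z$ fits some slot. If $z$ occupies a bad slot, swap it into one that it fits. Slot $a$ stays good, since it either keeps its occupant or is the slot chosen for $z$.

Now every bad slot $i$ has $i<a$ and $x_i\ne z$. By (2) and (1),
$$m(x_i)+b_i\le m(x_i)+m(z)<a,$$
and the Swap Lemma gives a Hamilton cycle. ∎

**Remark.** The proof uses the degree condition only for pairs in the same class. It shows that the Hamilton cycle can be made to visit the class not containing $z$ in any prescribed order of non-increasing outdegree. It also finds the cycle from the adjacency matrix in time $O(a^2)$, since there are at most $a$ swaps and each is found in time $O(a)$.

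## 3. The strongly connected case

This section is not needed for Theorem 1. The strict inequality in (1) was needed only to fill the last slot and to place $z$. In a strongly connected digraph, a path can do the job of the last slot.

**Theorem 3.** *Let $D$ be strongly connected, and let $z\in X$ satisfy $d(z)>a$. If*
$$d(x)+d(y)\ge 3a\qquad\text{for all }x\in X\setminus\{z\}\text{ and all }y\in Y,$$
*then $D$ has a Hamilton cycle.*

*Proof.* List $Y$ in non-decreasing order of $m^+$, and take a path $P$ from the last vertex of the list to the first. Remove from the list any interior vertices of $P$, and call the remaining list $y_1,\dots,y_k$. Number the other vertices of $P$ so that
$$P=y_k\,x_k\,y_{k+1}\dots y_a\,x_a\,y_1$$
(this means $P=y_ax_ay_1$ if $k=a$). Number the rest of $X$ arbitrarily as $x_1,\dots,x_{k-1}$. Slots $k,\dots,a$ are good.

Since $m(z)<a$, the vertex $z$ fits some slot. If $z$ occupies a bad slot, swap it into one that it fits. As before, slots $k,\dots,a$ stay good.

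Now every bad slot $i$ has $i<k$ and $x_i\ne z$. For such $i$ we have $m^+(y_i)\le m^+(y_{i+1})$, so
$$m(x_i)+b_i\le m(x_i)+m(y_{i+1})\le a.$$
The Swap Lemma gives a Hamilton cycle. ∎

*Proof of Theorem 2.* Let $z$ be a vertex of minimum degree, say $z\in X$. For $x\in X\setminus\{z\}$ and $y\in Y$ we have
$$d(x)+d(y)\ge d(x)+d(z)\ge3a.$$
If $d(z)>a$, Theorem 3 applies.

Suppose that $d(z)\le a$. Then every vertex non-adjacent to $z$ has degree $2a$, so it is joined in both directions to the whole opposite class. This applies to every vertex of $X\setminus\{z\}$. It also shows that no vertex of $Y$ is non-adjacent to $z$.

Thus the in-neighbourhood and out-neighbourhood of $z$ together cover $Y$, and both are non-empty by strong connectivity. As $a\ge2$, there are distinct $y_1,y_2\in Y$ with $y_1\to z\to y_2$. Put $x_1=z$ and number all other vertices arbitrarily. Every slot is then good. ∎

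**Remark.** Theorem 3 covers digraphs that Theorem 2 and the criteria of [3, 4] do not. Take the complete bipartite digraph with $a\ge5$, and delete all arcs from two vertices $x,x'\in X$ to a fixed set of $a-2$ vertices of $Y$. The result is strongly connected. Its degrees are at least $a+2$ on $X$ and at least $2a-2$ on $Y$, so Theorem 3 applies. However, $d(x)+d(x')=2a+4<3a$, although $x$ and $x'$ are non-adjacent and have a common out-neighbour.
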